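\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{\Large A short proof of the Favard type theorem on the unit circle\\
from a three term recurrence formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this note is to give a short and self-contained proof of the Favard type theorem for the polynomials generated by
\[
R_{n+1}(z)=\big[(1+ic_{n+1})z+(1-ic_{n+1})\big]R_n(z)-4d_{n+1}zR_{n-1}(z),\quad n\ge0,
\]
from $R_{-1}=0$ and $R_0=1$. The numbers $c_n$ are real, and $\{d_n\}$ is a positive chain sequence with minimal and maximal parameters $m_n$ and $M_n$. The theorem says that the polynomials $R_n-2(1-m_n)R_{n-1}$ are orthogonal for exactly one nontrivial probability measure on the unit circle, and that this measure has mass $M_0$ at $z=1$. We define the moment functional directly and obtain both the measure and its mass from one norm formula. The proof needs no information about zeros, no continued fractions, no Szeg\H{o} recurrence, and neither Verblunsky's theorem nor Wall's criterion.
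\end{abstract}

\noindent Keywords: Orthogonal polynomials on the unit circle, Kernel polynomials, Chain sequences, Moment functionals.

\medskip
\noindent 2020 Mathematics Subject Classification: 42C05, 33C47.

\section{Introduction}

The theory of orthogonal polynomials on the unit circle (OPUC) goes back to Szeg\H{o} \cite{Szego}, and a modern account is given by Simon \cite{Simon}. A positive measure $\mu$ on $\C=\{\zeta:|\zeta|=1\}$ is called nontrivial if its support is infinite. Its monic OPUC $S_n$ are determined by $\deg S_n=n$ and
\[
\int_{\C}\zeta^{-k}S_n(\zeta)\,d\mu(\zeta)=0,\quad 0\le k\le n-1.
\]
They obey the Szeg\H{o} recurrence, whose coefficients $\alpha_{n-1}=-\overline{S_n(0)}$ are the Verblunsky coefficients. Verblunsky's theorem states that each sequence in the open unit disk comes in this way from exactly one nontrivial probability measure. For a short proof see Erd\'elyi, Nevai, Zhang and Geronimo \cite{ENZG}.

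We are concerned with the corresponding theorem for the recurrence formula
\begin{equation}\label{TTRR}
R_{n+1}(z)=\big[(1+ic_{n+1})z+(1-ic_{n+1})\big]R_n(z)-4d_{n+1}zR_{n-1}(z),\quad n\ge0,
\end{equation}
with $R_{-1}=0$ and $R_0=1$. Throughout, $\{c_n\}_{n=1}^\infty$ is real and $\{d_n\}_{n=1}^\infty$ is a positive chain sequence. This means that it has a parameter sequence $\{g_n\}_{n=0}^\infty$, that is, a sequence with
\[
0\le g_0<1,\qquad 0<g_n<1,\qquad (1-g_{n-1})g_n=d_n,\quad n\ge1.
\]
The minimal parameter sequence $\{m_n\}$ is the one with $m_0=0$, and the maximal parameter sequence $\{M_n\}$ is the one with the largest initial term (see Chihara \cite[Ch.~III]{Chihara}). Nothing else about chain sequences will be needed.

Castillo, Costa, Sri Ranga and Veronese \cite{CCRV} showed that the polynomials $R_n-2(1-m_n)R_{n-1}$ are orthogonal for a unique nontrivial probability measure $\mu$, and that $\mu(\{1\})=M_0$. Their proof goes through a continued fraction, the interlacing of the zeros of $R_n$, the signs of certain Wronskians and Wall's criterion for maximal parameters. The earlier approach of Costa, Felix and Sri Ranga \cite{CFR}, summarized in \cite[Sec.~2]{BRS}, identifies the $R_n$ with Christoffel--Darboux kernels and converts between $(c_n,m_n)$ and the Verblunsky coefficients. On that route the measure is supplied by Verblunsky's theorem, and the mass requires a further argument. Recurrences of the type (\ref{TTRR}) were studied before by Delsarte and Genin \cite{DG88,DG91}, and a Favard theorem for them in the quasi-definite setting is given in \cite{CCP}. Equivalent parameters already occur in Wall's form of the Schur algorithm (see \cite{Wall} and the survey \cite{Der}).

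Our objective is to prove the theorem from (\ref{TTRR}) alone. The argument consists of one induction (Lemma \ref{L-kernel}) and one norm formula (Lemma \ref{L-norm}). Read in one direction the formula produces the measure, and read in the other it determines the mass (Theorem \ref{T-main}). From analysis we use only the theorems of Helly and Weierstrass. Theorem \ref{T-N} then identifies the functional that \cite{CCRV} obtains from the continued fraction. Together, these two theorems contain Theorems 4.1 and 5.2 of \cite{CCRV}.

Three ingredients are borrowed. Prescribing a functional on a basis and propagating its values by the recurrence is the classical proof of Favard's theorem on the line \cite[Ch.~I]{Chihara}; see \cite{JS} for moment functionals and the Szeg\H{o} recurrence. The identity in Lemma \ref{L-kernel} appears in \cite[Sec.~5]{CCRV} as a property of the measure already constructed. The link between parameter sequences and masses at $z=1$ is due to \cite{CFR}. The simplification comes from making that identity the starting point, and from treating all parameter sequences in one computation.

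\section{Some elementary preliminaries}

We regard Laurent polynomials as functions of $\zeta\in\C$, so that $\overline{\zeta}=\zeta^{-1}$. Put $a_n=1+ic_n$. By induction on (\ref{TTRR}), the polynomial $R_n$ has degree $n$ and leading coefficient $r_n=a_1\cdots a_n\ne0$, and
\begin{equation}\label{selfinv}
\overline{R_n(\zeta)}=\zeta^{-n}R_n(\zeta),\quad \zeta\in\C.
\end{equation}
At $z=1$ the formula (\ref{TTRR}) becomes
\begin{equation}\label{scalar}
y_{n+1}=2y_n-4d_{n+1}y_{n-1},\quad n\ge0.
\end{equation}
If $d_{k+1}=(1-g_k)g_{k+1}$, then every solution of (\ref{scalar}) satisfies
\begin{equation}\label{factor}
y_{k+1}-2(1-g_{k+1})y_k=2g_{k+1}\big[y_k-2(1-g_k)y_{k-1}\big].
\end{equation}

To pass from functionals to measures we use a classical lemma of Herglotz. Its standard proof is included.

\begin{lema}\label{L-Herglotz}
Let $\mathcal L$ be a linear functional on the Laurent polynomials such that $\mathcal L[|f|^2]\ge0$ for every polynomial $f$. Then $\mathcal L$ is integration against a finite positive measure on $\C$.
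\end{lema}

\noindent{\bf Proof}. The functions
\[
w_N(\theta)=\frac1N\,\mathcal L\Big[\Big|\sum_{k=0}^{N-1}e^{-ik\theta}\zeta^k\Big|^2\Big]
=\sum_{|j|<N}\Big(1-\frac{|j|}{N}\Big)\mathcal L[\zeta^j]\,e^{-ij\theta}
\]
are nonnegative. The measures $w_N(\theta)\,d\theta/2\pi$ have total mass $\mathcal L[1]$, and the integral of $e^{ij\theta}$ against them tends to $\mathcal L[\zeta^j]$ as $N\to\infty$. By Helly's theorem a subsequence converges weakly, and its limit represents $\mathcal L$. \qed

\section{A moment functional and its orthogonal polynomials}

Let $\{h_n\}$ be the solution of (\ref{scalar}) with $h_{-1}=1/2$ and $h_0=1$. Since $\deg R_n=n$, the functions $1,R_1,\overline{R_1},R_2,\overline{R_2},\ldots$ form a basis of the Laurent polynomials. We may therefore define a linear functional $\M$ by
\begin{equation}\label{defM}
\M[R_n]=\M[\,\overline{R_n}\,]=h_n,\quad n\ge0.
\end{equation}
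The $h_n$ are real, so $\M[\,\overline{\ell}\,]=\overline{\M[\ell]}$ for every Laurent polynomial $\ell$.

\begin{lema}\label{L-kernel}
If $f$ is a polynomial of degree at most $n$, then $\M[\,\overline f R_n]=h_n\overline{f(1)}$.
\end{lema}

\noindent{\bf Proof}. We must show that $\M[\zeta^{-k}R_n]=h_n$ for $0\le k\le n$. The cases $k=0$ and $k=n$ hold by (\ref{defM}) and (\ref{selfinv}), which settles $n=0$ and $n=1$. Suppose that the claim holds up to some $n\ge1$. For the remaining values $1\le k\le n$,
\begin{align*}
\M[\zeta^{-k}R_{n+1}]
&=a_{n+1}\M[\zeta^{1-k}R_n]+\overline a_{n+1}\M[\zeta^{-k}R_n]-4d_{n+1}\M[\zeta^{1-k}R_{n-1}]\\
&=2h_n-4d_{n+1}h_{n-1}=h_{n+1}.
\end{align*}
This completes the induction. \qed

For real $t$, we remove a mass $t$ at $z=1$ by setting
\[
\M_t[\ell]=\M[\ell]-t\,\ell(1).
\]
This functional also commutes with conjugation. In the next lemma no inequalities are imposed on the $g_k$.

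\begin{lema}\label{L-norm}
Let $g_0=t,g_1,\ldots,g_n$ be real numbers with $(1-g_{k-1})g_k=d_k$ for $1\le k\le n$, and let $P_n=R_n-2(1-g_n)R_{n-1}$. Then $\M_t[\,\overline fP_n]=0$ for every polynomial $f$ of degree less than $n$, and
\begin{equation}\label{norm}
\M_t\big[|P_n|^2\big]=(1-t)\prod_{k=1}^n4g_k(1-g_k).
\end{equation}
\end{lema}

\noindent{\bf Proof}. Put $u_k=h_k-tR_k(1)$. By Lemma \ref{L-kernel},
\[
\M_t[\,\overline fR_k]=u_k\overline{f(1)},\quad \deg f\le k.
\]
Both $\{u_k\}$ and $\{R_k(1)\}$ solve (\ref{scalar}). At $k=0$ the bracket in (\ref{factor}) equals $0$ for the first sequence and $1$ for the second. Iterating (\ref{factor}) gives
\[
u_k=2(1-g_k)u_{k-1},\quad 1\le k\le n,\qquad\mbox{and}\qquad P_n(1)=\prod_{k=1}^n2g_k.
\]
Hence $\M_t[\,\overline fP_n]=[u_n-2(1-g_n)u_{n-1}]\,\overline{f(1)}=0$ when $\deg f<n$. Taking $f=R_{n-1}$ and conjugating, we get $\M_t[\,\overline{P_n}R_{n-1}]=0$. Therefore
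\[
\M_t\big[|P_n|^2\big]=\M_t[\,\overline{P_n}R_n]=u_nP_n(1),
\]
which is (\ref{norm}) because $u_0=1-t$. \qed

\section{The associated measure and its mass at $z=1$}

We can now state and prove the Favard type theorem.

\begin{theo}\label{T-main}
Let $\{c_n\}$ be a real sequence and $\{d_n\}$ a positive chain sequence. There is exactly one nontrivial probability measure $\mu$ on $\C$ whose monic OPUC are
\begin{equation}\label{Sn}
S_n(z)=\frac{R_n(z)-2(1-m_n)R_{n-1}(z)}{\prod_{k=1}^n(1+ic_k)},\quad n\ge0.
\end{equation}
This measure represents $\M$, and $\mu(\{1\})=M_0$.
\end{theo}

\noindent{\bf Proof}. {\em Existence.} Apply Lemma \ref{L-norm} with $g_k=M_k$. The resulting polynomials $P_n$ have degree $n$, are mutually orthogonal for $\M_{M_0}$, and satisfy $\M_{M_0}[|P_n|^2]>0$. Expanding in this basis, we find $\M_{M_0}[|f|^2]>0$ for every polynomial $f\ne0$. By Lemma \ref{L-Herglotz}, a positive measure $\sigma$ represents $\M_{M_0}$. Its support is infinite, since otherwise some $f\neq0$ would vanish on it. With $\delta_1$ the unit mass at $z=1$, the measure
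\[
\mu=\sigma+M_0\delta_1
\]
is nontrivial, represents $\M$, and has total mass $h_0=1$. Lemma \ref{L-norm} with $g_k=m_k$, so that $t=0$, shows that (\ref{Sn}) gives its monic OPUC.

{\em Uniqueness.} For any probability measure with these OPUC, $S_n$ and $\overline{S_n}$ have integral zero for $n\ge1$. This fixes the integral of every Laurent polynomial. By the Weierstrass theorem, it fixes the measure.

{\em The mass.} Let $t=\mu(\{1\})$. By construction $t\ge M_0$. The functional $\M_t$ is integration against $\mu-t\delta_1$, which is a nontrivial positive measure. Thus $\M_t[|f|^2]>0$ for every polynomial $f\ne0$, and in particular $t<1$. Put $g_0=t$, and suppose that $g_1,\ldots,g_{n-1}\in(0,1)$ have been found with $(1-g_{k-1})g_k=d_k$ for $1\le k<n$. Then $g_n=d_n/(1-g_{n-1})$ is positive. Since the left side of (\ref{norm}) is positive, we also have $g_n<1$. By induction, $t$ is the initial term of a parameter sequence, and so $t\le M_0$. \qed

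Since $R_n(0)=\overline r_n$, evaluating (\ref{Sn}) at the origin gives the Verblunsky coefficients of $\mu$ in the form found in \cite{CCRV}:
\[
\alpha_{n-1}=\frac{1-2m_n-ic_n}{1+ic_n}\prod_{k=1}^{n}\frac{1+ic_k}{1-ic_k},\quad n\ge1.
\]

\section{Further properties of $R_n$ and correspondence}

The statement in \cite{CCRV} also relates $\mu$ to a functional $\N$, which played no part above. Let $Q_n$ satisfy the recurrence (\ref{TTRR}) for $n\ge1$, with $Q_0=0$ and $Q_1=2d_1$. In \cite{CCRV} one sets $\N[\zeta^{-k}]=\nu_k$ for all integers $k$, where the series
\[
E_0(z)=-\sum_{k\ge0}\nu_{k+1}z^k,\qquad E_\infty(z)=\sum_{k\ge0}\nu_{-k}z^{-k-1}
\]
are determined by the correspondence conditions
\begin{equation}\label{corr}
E_0(z)-\frac{Q_n(z)}{R_n(z)}=O(z^n),\qquad
E_\infty(z)-\frac{Q_n(z)}{R_n(z)}=O(z^{-n-1}),\quad n\ge0,
\end{equation}
at the origin and at infinity, respectively. At most one sequence $\{\nu_k\}$ can satisfy (\ref{corr}). The next theorem shows that one does, and identifies it.

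\begin{theo}\label{T-N}
With $\mu$ as in Theorem \ref{T-main},
\begin{equation}\label{Nmu}
\N[\zeta^{-k}]=\int_{\C}\zeta^{-k}(1-\zeta)\,d\mu(\zeta),\quad k=0,\pm1,\pm2,\ldots\,.
\end{equation}
Moreover, for $n\ge0$,
\begin{equation}\label{Lorth}
\N[\zeta^{-k}R_n]=
\begin{cases}
\gamma_n,&k=0,\\
0,&1\le k\le n,\\
-\overline\gamma_n,&k=n+1,
\end{cases}
\end{equation}
where $a_1\gamma_0=2d_1$ and $a_{n+1}\gamma_n=4d_{n+1}\gamma_{n-1}$ for $n\ge1$.
\end{theo}

\noindent{\bf Proof}. We take (\ref{Nmu}) as the definition of $\N$ and verify (\ref{Lorth}) and (\ref{corr}). Put $\gamma_n=\N[R_n]$. The middle case of (\ref{Lorth}) is Lemma \ref{L-kernel} with $f(z)=z^k-z^{k-1}$, and the last case follows from (\ref{selfinv}) by conjugation. Integrating $R_1=2-a_1(1-\zeta)$ against $\mu$ gives $a_1\gamma_0=2-h_1=2d_1$. Dividing (\ref{TTRR}) by the variable and applying $\N$ gives $a_{n+1}\gamma_n=4d_{n+1}\gamma_{n-1}$ for $n\ge1$.

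For $|z|\ne1$ let
\[
T_n(z)=\int_{\C}\frac{R_n(\zeta)(1-\zeta)}{z-\zeta}\,d\mu(\zeta).
\]
Then $T_0=E_0$ for $|z|<1$ and $T_0=E_\infty$ for $|z|>1$. From (\ref{TTRR}) and $\zeta/(z-\zeta)=z/(z-\zeta)-1$ we get $T_1=R_1T_0-2d_1$ and, for $n\ge1$,
\[
T_{n+1}=(a_{n+1}z+\overline a_{n+1})T_n-4d_{n+1}zT_{n-1}-(a_{n+1}\gamma_n-4d_{n+1}\gamma_{n-1}).
\]
The last term vanishes, so $T_n=R_nT_0-Q_n$ for all $n\ge0$. Expanding $1/(z-\zeta)$ in geometric series and using (\ref{Lorth}), we find $T_n(z)=\overline\gamma_nz^n+O(z^{n+1})$ at the origin and $T_n(z)=\gamma_nz^{-1}+O(z^{-2})$ at infinity. Since $R_n(0)\ne0$ and $\deg R_n=n$, division by $R_n$ gives (\ref{corr}). \qed

\section{An example}

By (\ref{defM}), a positive measure equals $\mu$ as soon as it gives each $R_n$ the integral $h_n$. We illustrate this with the simplest member of the family considered in \cite[Sec.~6]{CCRV}. For $0\le s<1$, let
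\[
c_n=0,\qquad d_1=\frac{1-s}{2},\qquad d_{n+1}=\frac14,\quad n\ge1.
\]
This chain sequence has the parameters $s,\frac12,\frac12,\ldots$\,. From (\ref{TTRR}) and (\ref{scalar}),
\[
R_n(z)=1+z+\cdots+z^n,\qquad h_n=1+ns,\quad n\ge0.
\]
The measure $(1-s)\,d\theta/2\pi+s\delta_1$ gives $R_n$ the integral $(1-s)+s(n+1)=h_n$. It is therefore $\mu$, and Theorem \ref{T-main} yields $M_0=s$. The proof of Lemma \ref{L-norm} with $t=0$ gives $2(1-m_n)=h_n/h_{n-1}$, and (\ref{Sn}) becomes the familiar formula
\[
S_n(z)=z^n-\frac{s}{1+(n-1)s}\,(1+z+\cdots+z^{n-1}),\quad n\ge1.
\]

\end{document}
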